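\documentclass{amsart}
\usepackage{amssymb,enumerate,mathrsfs,hyperref}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newcommand{\U}{\mathcal{U}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\pow}{\mathscr{P}}
\newcommand{\pre}[2]{{}^{#1} #2}
\newcommand{\cf}{{\operatorname{cf}}}
\newcommand{\inj}{{\operatorname{inj}}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\res}{\mathord{\restriction}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}

\begin{document}

\title[Isometric embeddability with well-ordered distances]{On isometric
embeddability between ultrametric Polish spaces with a well-ordered set of
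distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sqsubseteq_D$ be isometric embeddability between ultrametric Polish
spaces with distances in a fixed countable set $D$. Camerlo, Marcone and
Motto Ros proved that $\sqsubseteq_D$ is a complete analytic quasi-order when
$D$ is ill-founded, and that for well-ordered $D$ its complexity grows
strictly with the order type up to $\omega+2$. We determine how all the
relations $\sqsubseteq_D$ compare under Borel reducibility. The well-ordered
sets give a strictly increasing chain of length $\omega_1$, and no member of
this chain is complete: countable graph isomorphism does not even reduce to
the associated bi-embeddability relation. Thus $\sqsubseteq_D$ is complete if
and only if $D$ is ill-founded.

We also show that the levels $\omega$ and $\omega+1$ lie strictly above
inclusion on $\pow(\omega)$ and its injective jump, respectively. This
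answers three questions of the same authors.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Many classes of mathematical objects carry both an equivalence relation,
saying when two objects are the same, and a quasi-order, saying when one can
be found inside the other. When the objects form a standard Borel space these
relations are usually analytic, and their complexity can be measured by Borel
reducibility \cite{FS89,LR05}. For metric spaces the two relations are
isometry and isometric embeddability. On ultrametric Polish spaces, the first
is Borel bireducible with countable graph isomorphism by Gao and Kechris
\cite{GK03}, and the second is complete for analytic quasi-orders by Louveau
and Rosendal \cite{LR05}.

Gao and Shao \cite{GS11} refined the problem by prescribing a countable set
$D$ of admissible distances. Camerlo, Marcone and Motto Ros \cite{CMMR18}
solved the refined problem for isometry. For the embeddability relation
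$\sqsubseteq_D$ they proved completeness, and even invariant universality in
the sense of \cite{CMMR13}, whenever $D$ is ill-founded. If $D$ is
well-ordered, the complexity depends only on its order type $\alpha$, and one
writes $\sqsubseteq_\alpha$. They showed that $\sqsubseteq_\alpha$ is Borel
exactly when $\alpha\leq\omega$, that it is not complete for
$\alpha\leq\omega+1$, and that the complexity increases strictly for
$\alpha\leq\omega+2$. At $\omega+1$ their argument uses that all
bi-embeddability classes are Borel, and they proved that this fails at
$\omega+2$. They asked the following, where $S\mapsto S^\inj$ is the jump
operator which takes $\sqsubseteq_\alpha$ to $\sqsubseteq_{\alpha+1}$.

\begin{question}[{\cite[Questions 7.3 and 7.4]{CMMR18}}]\label{q:complete}
Is some $\sqsubseteq_\alpha$ with $\alpha\geq\omega+2$ complete, or
invariantly universal, for analytic quasi-orders? Does
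$((\pow(\omega),\subseteq)^\inj)^\inj$ have either property?
\end{question}

\begin{question}[{\cite[Question 7.5]{CMMR18}}]\label{q:low}
Is $\sqsubseteq_\omega$ Borel bireducible with $(\pow(\omega),\subseteq)$? Is
$\sqsubseteq_{\omega+1}$ Borel bireducible with
$(\pow(\omega),\subseteq)^\inj$?
\end{question}

The range $\alpha\geq\omega+2$ is recorded as open again in
\cite[Section 2]{CMMR20}, and we know of no later progress on it.

We answer all these questions in the negative, and we extend the strictness
result to every countable ordinal. Our main result, Theorem~\ref{th:main},
states that
\[
{\sqsubseteq_\alpha}<_B{\sqsubseteq_\beta}<_B{\sqsubseteq_D}
\qquad\text{whenever $1\leq\alpha<\beta<\omega_1$ and $D$ is ill-founded,}
\]
and that countable graph isomorphism is not Borel reducible to the
bi-embeddability relation of any $\sqsubseteq_\alpha$. Hence the Borel degrees
of the relations $\sqsubseteq_D$ form a chain of order type $\omega_1+1$, whose
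top is reached precisely by the ill-founded sets. Question~\ref{q:low} is
settled in Theorem~\ref{th:low}. All results are theorems of $\sf ZFC$.

The invariant behind the main theorem is that bi-embeddability has only a set,
rather than a proper class, of \emph{virtual classes}. This way of proving
non-reducibility comes from the theory of pinned names \cite{Kan08,LZ20} and
from the potential cardinality of Ulrich, Rast and Laskowski \cite{URL17}.
A bound on virtual classes is not by itself a usable induction hypothesis,
since one must also control names that are not pinned. In
Section~\ref{sec:narrow} we therefore introduce a stronger property, which we
call \emph{narrowness}, and prove that it is preserved by $S\mapsto S^\inj$.
This is the heart of the paper. It relies on Section~\ref{sec:match}, where we
isolate a situation in which the existence of a matching in a countable
bipartite graph is decided by an infinitary formula. The applications to
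ultrametric spaces are in Section~\ref{sec:emb}.

\section{Terminology and notation}

We write $\leq_B$, $<_B$ and $\sim_B$ for Borel reducibility, strict Borel
reducibility and Borel bireducibility. An analytic quasi-order is
\emph{complete} if every analytic quasi-order Borel reduces to it. The only
thing we need about invariant universality is that it implies completeness.
The equivalence relation induced by a quasi-order $S$ is denoted by $E_S$, and
products of quasi-orders are ordered coordinatewise. If $S$ is a quasi-order
on $X$, its jumps $S^\cf$ \cite{Ros05} and $S^\inj$ \cite{CMMR18} are defined
on $\pre\omega X$ by
\begin{align*}
\vec x\mathrel{S^\cf}\vec y&\iff\forall k\,\exists l\,(x_k\mathrel S y_l),\\
\vec x\mathrel{S^\inj}\vec y&\iff\exists f\colon\omega\to\omega
\text{ injective }\forall k\,(x_k\mathrel S y_{f(k)}).
\end{align*}
Both are monotone with respect to $\leq_B$. Repeating each term infinitely
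often shows that $S^\cf\leq_BS^\inj$.

Throughout, $D$ is a countable set of non-negative reals containing $0$, and
$\U_D$ is the standard Borel space of nonempty ultrametric Polish spaces with
distances in $D$, coded as in \cite[Section 4]{CMMR18}. The restriction of
isometric embeddability $\sqsubseteq$ to $\U_D$ is $\sqsubseteq_D$, and its
restriction to the spaces realizing all of $D$ is $\sqsubseteq^\star_D$. When
$D=\{r_\beta\mid\beta<\alpha\}$ is well-ordered and listed increasingly, we
write $\U_\alpha$ and $\sqsubseteq_\alpha$. The spaces in $\U_\alpha$ are
uniformly discrete, hence countable, and their points can be listed in a Borel
way. Our constructions of spaces are evidently Borel in terms of distance
matrices, and this coding is equivalent to the official one
\cite[Section 2]{MR17}. For $x\in U$ let
$C^x_r(U)=\{y\in U\mid d(x,y)=r\}$. We use the following results of
\cite{CMMR18}, to which the numbers in parentheses refer.

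\begin{fact}\label{fact}
\begin{enumerate}[(1)]
\item If $D$ is ill-founded, $\sqsubseteq_D$ is invariantly universal
  \textup{(Theorem 6.3)}. For every $D$,
  ${\sqsubseteq_D}\sim_B{\sqsubseteq^\star_D}$ \textup{(Corollary 6.5)}.
\item Up to $\sim_B$, $\sqsubseteq_\alpha$ depends only on $\alpha$, and
  ${\sqsubseteq_\alpha}\leq_B{\sqsubseteq_\beta}$ for $\alpha\leq\beta$
  \textup{(Lemma 4.11)}.
\item ${\sqsubseteq_{\alpha+1}}\sim_B{\sqsubseteq_\alpha}^\inj$ for
  $1<\alpha<\omega_1$ \textup{(Theorem 5.13)}.
\item $\sqsubseteq_\alpha$ is Borel for $\alpha\leq\omega$
  \textup{(Theorem 6.11)}, and
  $(\pow(\omega),\subseteq)\leq_B{\sqsubseteq_\omega}$
  \textup{(Corollary 6.7)}.
\item If $x\in U$ and $x'\in U'$ satisfy $C^x_r(U)\sqsubseteq C^{x'}_r(U')$
  for all $r$ realized by $x$, then $U\sqsubseteq U'$ \textup{(Lemma 4.8)}.
\item $(\pow(\omega),\subseteq)^\inj$ is not Borel
  \textup{(Proposition 3.23)}.
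\end{enumerate}
\end{fact}

Forcing notions have a greatest element, and $V$ is the ground model. A
\emph{name} is a pair $\sigma$ consisting of a forcing notion $P_\sigma$ and a
$P_\sigma$-name. The generic filter is $G_\sigma$, and $\sigma\res p$ is the
same name with $P_\sigma$ restricted below $p$. \emph{The names occurring in a
statement are always evaluated by mutually generic filters}, and this applies
also to the two sides of a relation between a name and itself. The statement
is \emph{forced} if the product of the relevant forcing notions forces it, and
\emph{possible} if some condition of the product does. Analytic relations and
Borel maps are reinterpreted in generic extensions through their codes.
Analytic statements are absolute, and by Shoenfield's theorem quasi-orders and
Borel reductions remain such in every extension.

\section{Matchings in countable bipartite graphs}\label{sec:match}

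Fix a bipartite graph with countable sides $L$ and $R$, and let
$N(m)\subseteq R$ be the set of neighbours of $m\in L$. A \emph{matching} of
$A\subseteq L$ is an injection $f\colon A\to R$ with $f(m)\in N(m)$ for all
$m\in A$. It \emph{misses} the vertices outside its range. For
$Y\subseteq R$, the \emph{slack} $s(Y,A)\leq\infty$ is the supremum of the
$d\in\omega$ such that some matching of $A$ misses $d$ elements of $Y$, with
$\sup\emptyset=0$. It is non-decreasing in $Y$ and non-increasing in $A$.

The first three lemmas use alternating paths and one-vertex-at-a-time
constructions of the kind familiar from countable transversal theory
\cite{PS76,NW78}. We prove them in the exact form we need.

\begin{lemma}\label{lem:exchange}
Let $A'\subseteq A$, let $f$ be a matching of $A$, and let $g$ be a matching
of $A'$ missing $r$. Then one of the following holds, and \textup{(i)} holds
if $A'=A$.
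\begin{enumerate}[\quad(i)]
\item $A$ has a matching $f'$ missing $r$ with $|\ran f'\setminus\ran f|\leq1$.
\item $r\in\ran f$, and $A'$ has a matching with range contained in
  $\ran f\setminus\{r\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $r_0=r$, $m_i=f^{-1}(r_i)$ and $r_{i+1}=g(m_i)$, for as long as these are
defined. The $r_i$ are distinct because $g\circ f^{-1}$ is injective and does
not take the value $r_0$. Obtain $f'$ from $f$ by changing the value at each
$m_i\in A'$ to $r_{i+1}$. If the process never stops, or stops at some
$r_t\notin\ran f$, then $f'$ witnesses (i). If it stops at some
$m_t\notin A'$, then $f'\res A'$ witnesses (ii).
\end{proof}

\begin{lemma}\label{lem:compact}
Let $A$ be the union of sets $A_0\subseteq A_1\subseteq\dots$, each of which
has a matching. Suppose that for every $m\in A$ there is $n$ with
$s(N(m),A_n)<\infty$. Then $A$ has a matching.
\end{lemma}

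\begin{proof}
Given $m\in A$, we find $r\in N(m)$ such that every $A_n\setminus\{m\}$ has a
matching missing $r$. For large $n$ we have $m\in A_n$, and
$d_n=s(N(m),A_n\setminus\{m\})$ satisfies
$1\leq d_n\leq s(N(m),A_n)+1<\infty$. So from some $n_0$ on, $d_n$ has a
constant finite value $d\geq1$. Let $g$ be a matching of
$A_{n_0}\setminus\{m\}$ missing some $r\in N(m)$. For $n\geq n_0$, apply
Lemma~\ref{lem:exchange} to $g$ and a matching of $A_n\setminus\{m\}$ missing
$d$ elements of $N(m)$. Alternative (ii) would give $d_{n_0}>d$. Thus (i)
holds, and $r$ is as required.

Match $m$ to $r$ and delete both. The hypotheses still hold: slack has not
increased, since a matching in the new graph can be extended by $m\mapsto r$.
Repeating this along an enumeration of $A$ produces a matching of $A$.
\end{proof}

\begin{lemma}\label{lem:greedy}
If $A\subseteq L$ has a matching and $s(N(k),A)=\infty$ for all
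$k\in L\setminus A$, then $L$ has a matching.
\end{lemma}

\begin{proof}
Let $m\in L$. Whether or not $m\in A$, the set $A\setminus\{m\}$ has a matching
missing some $r\in N(m)$. For $k\in L\setminus A$ and $d\in\omega$, it also has
a matching missing $d+2$ elements of $N(k)$. By Lemma~\ref{lem:exchange}(i), it
has one missing both $r$ and $d$ elements of $N(k)\setminus\{r\}$. So the
hypotheses survive the deletion of $m$ and $r$, and we may repeat along an
enumeration of $L$.
\end{proof}

Now let $\theta$ be any ordinal, and let $(L_\xi)_{\xi\leq\theta}$ be a
non-decreasing sequence of subsets of $L$, with $L_0=\emptyset$ and with unions
at limit stages. For finite $B\subseteq R$ define the statement $\Phi_\xi(B)$
by recursion on $\xi\leq\theta$:
\begin{quote}
for all $\eta<\xi$ and all finite $F\subseteq L_\xi\setminus L_\eta$, there is
a matching $h$ of $F$ which misses $B$ and satisfies $\Phi_\eta(B\cup\ran h)$.
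\end{quote}
No quantifier in this definition ranges over infinite matchings.

\begin{proposition}\label{prop:criterion}
The following are equivalent.
\begin{enumerate}[\quad(a)]
\item $s(N(m),L_\xi)<\infty$ for all $\xi<\theta$ and $m\in L_{\xi+1}$.
\item For all $\xi<\theta$ and $m\in L_{\xi+1}$ there is $d\in\omega$ such that
  $\Phi_\xi(B)$ fails for every $d$-element set $B\subseteq N(m)$.
\end{enumerate}
If they hold, then for all $\xi\leq\theta$ and finite $B\subseteq R$,
\begin{equation}\label{eq:phi}
\Phi_\xi(B)\iff L_\xi\text{ has a matching missing }B.
\end{equation}
\end{proposition}

\begin{proof}
Assume (a) or (b). We prove \eqref{eq:phi} by induction on $\xi$, and the
equivalence of (a) and (b) then follows. By the induction hypothesis, the
instances of (a) and (b) below $\xi$ are equivalent, so both hold. Also,
$\Phi_\xi(B)$ says that $L_\eta\cup F$ has a matching missing $B$ whenever
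$\eta<\xi$ and $F\subseteq L_\xi$ is finite. This gives the implication from
right to left.

For the converse we may assume $L_\xi\neq\emptyset$. Write
$L_\xi=\{m_i\mid i\in\omega\}$ and choose $\eta_i<\xi$ with
$m_i\in L_{\eta_i+1}$. In the graph with $B$ deleted, the sets
$A_n=\bigcup_{i\leq n}(L_{\eta_i}\cup\{m_i\})$ satisfy the hypotheses of
Lemma~\ref{lem:compact}, and their union is $L_\xi$.
\end{proof}

\section{Jump operators and narrow quasi-orders}\label{sec:narrow}

\subsection{Types of names}

Fix an infinite set $J$. A \emph{formula} $\varphi(a,b)$ about two subsets of
$J$ is built in $V$ from the atomic formulas $i\in a$ and $i\in b$, for
$i\in J$, using negation and conjunctions of at most $|J|$ formulas. Its truth
is absolute. The next lemma is a version of the usual argument that bounds the
number of virtual classes of a Borel equivalence relation; see \cite{Ste84} and
\cite[Chapter 2]{LZ20}.

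\begin{lemma}\label{lem:types}
There are a set $\mathcal T_J$ and an assignment
$a\mapsto\tp(a)\in\mathcal T_J$, defined on all names for subsets of $J$, with
the following property. If $\tp(a)=\tp(a')$, then for every name $b$ and
formula $\varphi$, $\varphi(a,b)$ is forced if and only if $\varphi(a',b)$ is
forced. The same holds with ``possible'' in place of ``forced''.
\end{lemma}

\begin{proof}
Define by recursion
\[
\tp_\xi(a)=\Bigl(\{i\in J\mid i\in a\text{ is forced}\},\
\bigl(\{\tp_\eta(a\res p)\mid p\in P_a\}\bigr)_{\eta<\xi}\Bigr).
\]
By induction, for each $\xi$ the values of $\tp_\xi$ form a set. Give atomic
formulas rank $0$, add one at negations, and take suprema at conjunctions. All
ranks are below $|J|^+$, and we let $\tp=\tp_{|J|^+}$.

We show by induction on $\varphi$ that if its rank is at most $\xi$, then
whether $\varphi(a,b)$ is forced depends only on $\tp_\xi(a)$ and $b$. The
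atomic and conjunction cases are immediate. Suppose $\varphi$ has rank
$\eta<\xi$. Then $\neg\varphi(a,b)$ is forced if and only if there are no $p,q$
for which $\varphi(a\res p,b\res q)$ is forced. By induction this depends only
on $b$ and $\{\tp_\eta(a\res p)\mid p\in P_a\}$. Finally, $\varphi$ is possible
exactly when $\neg\varphi$ is not forced.
\end{proof}

\subsection{Narrow quasi-orders}

Let $S$ be an analytic quasi-order on $X$. For names $\sigma,\tau$ for elements
of $X$, write $\sigma\preceq\tau$ if $\sigma\mathrel S\tau$ is forced. Passing
to a product of three forcing notions shows that $\preceq$ is transitive. It
need not be reflexive: $\sigma\preceq\sigma$ says that $\sigma$ is
\emph{pinned} for $E_S$. Two pinned names are \emph{equivalent} if each is
$\preceq$ the other. The resulting classes are the virtual classes of $E_S$.

\begin{defin}\label{def:narrow}
$S$ is \emph{narrow} if there is a set $\Lambda$ such that every set $\N$ of
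names for elements of $X$ has a colouring $c\colon\N\to\Lambda$ with the
following property. For all $\sigma,\sigma'\in\N$ of the same colour and all
names $\rho,\tau,\upsilon$,
\begin{equation}\label{eq:narrow}
\rho\preceq\sigma'\quad\text{and}\quad\sigma\preceq\tau\preceq\upsilon
\qquad\Longrightarrow\qquad\rho\preceq\upsilon.
\end{equation}
\end{defin}

\begin{lemma}\label{lem:closure}
\begin{enumerate}[(1)]
\item Borel quasi-orders are narrow.
\item If $S'\leq_BS$ and $S$ is narrow, then $S'$ is narrow.
\item Countable products of narrow quasi-orders are narrow.
\item If $S$ is narrow, as witnessed by $\Lambda$, then every set of pairwise
  inequivalent pinned names has size at most $|\Lambda|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $X$ is a Borel subset of $\pow(\omega)$, so that $S$ is
defined by a formula with $J=\omega$. Colour names by their types. If $\sigma$
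and $\sigma'$ have the same type and $\sigma\preceq\tau$, then
$\sigma'\preceq\tau$ by Lemma~\ref{lem:types}. Now use transitivity.

(2) A Borel reduction $f$ acts on names, and $\sigma\preceq\tau$ if and only if
$f(\sigma)\preceq f(\tau)$. Give $\sigma$ the colour of $f(\sigma)$.

(3) The relation $\preceq$ is computed coordinatewise. Colour a name by the
sequence of colours of its coordinates.

(4) If $\sigma$ and $\sigma'$ are pinned and have the same colour, then
\eqref{eq:narrow} with $\rho=\sigma'$ and $\tau=\upsilon=\sigma$ gives
$\sigma'\preceq\sigma$. By symmetry they are equivalent.
\end{proof}

\begin{corollary}\label{cor:notcomplete}
If $S$ is narrow, then countable graph isomorphism is not Borel reducible to
$E_S$. In particular $S$ is not complete, and $E_S$ is not complete for
analytic equivalence relations.
\end{corollary}

\begin{proof}
For each infinite ordinal $\xi$, take a $\operatorname{Coll}(\omega,\xi)$-name
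for an ordering of $\omega$ of type $\xi$. These names are pinned and pairwise
inequivalent for isomorphism of linear orders, which Borel reduces to graph
isomorphism. A Borel reduction to $E_S$ would turn them into a proper class of
pairwise inequivalent pinned names, contradicting
Lemma~\ref{lem:closure}(4). For the last sentence, note that a reduction of an
equivalence relation to $S$ is also a reduction to $E_S$.
\end{proof}

\subsection{The jump operator $S\mapsto S^\inj$ preserves narrowness}

Let $K$ be an infinite set. We identify $\omega$-sequences of subsets of $K$
with subsets of $J=\omega\times K$. For two such sequences, write $x\bowtie z$
if there is an injection $f\colon\omega\to\omega$ with
$x_k\cap z_{f(k)}\neq\emptyset$ for all $k$. Both $x\bowtie z$ and
$x\subseteq^\inj z$ assert that a certain bipartite graph on two copies of
$\omega$ has a matching of its left side. The graph is computed absolutely from
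$x$ and $z$, and the existence of a matching is an analytic property of the
graph. So both relations are absolute.

\begin{proposition}\label{prop:core}
Let $x,a,a',b,z$ be names for $\omega$-sequences of subsets of $K$, with
$\tp(a)=\tp(a')$. If $x\bowtie a'$, $a\subseteq^\inj b$ and
$b\subseteq^\inj z$ are forced, then so is $x\bowtie z$.
\end{proposition}

\begin{proof}
Let $\Gamma(a,b)$ be the bipartite graph on two copies of $\omega$ which joins
$m$ to $n$ when $a_m\subseteq b_n$. For $j\in K$ and $H\subseteq K$ put
\[
b(j)=\{n\mid j\in b_n\},\qquad L_H(a)=\{m\mid a_m\cap H\neq\emptyset\}.
\]

\textbf{Step 1: a recursion in the ground model.} For $H\subseteq K$ in $V$,
let $H^+$ be the set of $j\in K$ for which there is $d\in\omega$ such that
\[
s(b(j),L_H(a))<d\text{ in }\Gamma(a,b)
\]
is forced. The operation $H\mapsto H^+$ is monotone. Set $K_0=\emptyset$ and
$K_{\xi+1}=K_\xi^+$, and take unions at limits. This sequence is
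non-decreasing, so $K_\theta^+=K_\theta$ for some $\theta<|K|^+$. Write
$L_\xi(a)$ for $L_{K_\xi}(a)$.

If $m\in L_{\xi+1}(a)$, pick $j\in a_m\cap K_{\xi+1}$. Then
$N(m)\subseteq b(j)$, so $s(N(m),L_\xi(a))$ is finite. Thus it is forced that
$\Gamma(a,b)$ and $(L_\xi(a))_{\xi\leq\theta}$ satisfy condition (a) of
Proposition~\ref{prop:criterion}, and hence also condition (b).

\textbf{Step 2: passing from $a$ to $a'$.} The statements ``$m\in L_\xi(a)$''
and ``$m$ is joined to $n$'' are expressed by formulas. The other quantifiers
in $\Phi_\xi(B)$ and in condition (b) range over ordinals below $\theta$ and
over finite objects. Since $\theta<|K|^+$, these statements are expressed by
formulas too. By Lemma~\ref{lem:types}, condition (b) is forced for
$\Gamma(a',b)$ and $(L_\xi(a'))_{\xi\leq\theta}$, where the sets $K_\xi$ are
still those of Step 1. So \eqref{eq:phi} is forced for both pairs of names. We
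claim that:
\begin{enumerate}[\quad(i)]
\item it is forced that $L_\theta(a')$ has a matching in $\Gamma(a',b)$;
\item for all $j\in K\setminus K_\theta$ and $d\geq1$, it is possible that
  $L_\theta(a')$ has a matching in $\Gamma(a',b)$ missing $d$ elements of
  $b(j)$.
\end{enumerate}
With $a$ in place of $a'$, (i) holds because $a\subseteq^\inj b$ is forced, and
(ii) holds because $j\notin K_\theta^+$. By \eqref{eq:phi}, the two properties
of the graph are expressed by the formulas $\Phi_\theta(\emptyset)$ and
``$\Phi_\theta(B)$ for some $d$-element $B\subseteq b(j)$''. So
Lemma~\ref{lem:types} transfers them to $a'$.

\textbf{Step 3: matching $x$ into $z$.} Work in $W=V[G_x\times G_z]$. Let
$\Gamma^*$ be the graph joining $k$ to $l$ when $x_k\cap z_l\neq\emptyset$, and
let $A=\{k\mid x_k\subseteq K_\theta\}$. We verify the hypotheses of
Lemma~\ref{lem:greedy} for $\Gamma^*$ and $A$.

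Force over $W$ with $P_{a'}\times P_b$. The four filters are mutually generic
over $V$, so in the extension there are an injection $f$ witnessing
$x\bowtie a'$ and an injection $g$ witnessing $b\subseteq^\inj z$. Note that
$f$ maps $A$ into $L_\theta(a')$. If $h$ is any matching of $L_\theta(a')$ in
$\Gamma(a',b)$, then for $k\in A$
\[
\emptyset\neq x_k\cap a'_{f(k)}\subseteq b_{h(f(k))}\subseteq z_{g(h(f(k)))}.
\]
Hence $g\circ h\circ f\res A$ is a matching of $A$ in $\Gamma^*$. By (i) and
absoluteness, $A$ has a matching in $W$.

Now let $k\notin A$ and $d\geq1$, and pick $j\in x_k\setminus K_\theta$. Force
below a condition given by (ii). Then $h$ can be chosen to miss a $d$-element
set $B\subseteq b(j)$, and $g\circ h\circ f\res A$ misses $g[B]$. Every
$l\in g[B]$ has $j\in z_l$, so it is a neighbour of $k$ in $\Gamma^*$. By
absoluteness, a matching of $A$ missing $d$ neighbours of $k$ exists in $W$.
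Thus $s(N(k),A)=\infty$, and Lemma~\ref{lem:greedy} gives $x\bowtie z$ in $W$.
\end{proof}

\begin{theorem}\label{th:inj}
If $S$ is narrow, then $S^\inj$ is narrow.
\end{theorem}

\begin{proof}
Let an infinite set $\Lambda$ witness that $S$ is narrow, and put
$K=\pow(\Lambda)$. We show that $\mathcal T_{\omega\times K}$ witnesses that
$S^\inj$ is narrow. If $\sigma$ is a name for an element of $\pre\omega X$, let
$\sigma_m$ be the name for its $m$th term, with the same forcing notion.

Given a set $\N$ of such names, let
$\N_0=\{\sigma_m\res p\mid\sigma\in\N,\ m\in\omega,\ p\in P_\sigma\}$, and
fix $c\colon\N_0\to\Lambda$ as in Definition~\ref{def:narrow}. Put
\[
\ell(\sigma,m,p)=\{c(\sigma_m\res p')\mid p'\leq p\}\in K.
\]
Let $a^\sigma$ be the $P_\sigma$-name for the sequence with terms
$a^\sigma_m=\{\ell(\sigma,m,p)\mid p\in G_\sigma\}$. We colour $\sigma$ by
$\tp(a^\sigma)$.

Suppose that $\sigma,\sigma'\in\N$ have the same colour, and that
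$\rho\preceq\sigma'$ and $\sigma\preceq\tau\preceq\upsilon$ with respect to
$S^\inj$. Define a $P_\rho$-name $x$, a $P_\tau$-name $b$ and a
$P_\upsilon$-name $z$ for sequences of subsets of $K$ as follows. Here
$A\in K$, the variable $\pi$ ranges over $\N_0$, and $\preceq$ is computed in
$V$ with respect to $S$.
\begin{itemize}
\item $A\in x_k$ if there is $r\in G_\rho$ such that every element of $A$ is
  $c(\pi)$ for some $\pi$ with $\rho_k\res r\preceq\pi$.
\item $A\in b_n$ if for every $q\in G_\tau$ there are $q'\leq q$ and $\pi$ with
  $c(\pi)\in A$ and $\pi\preceq\tau_n\res q'$.
\item $A\in z_l$ if there are $u\in G_\upsilon$, $q\in P_\tau$, $n\in\omega$
  and $\pi$ with $c(\pi)\in A$ and
  $\pi\preceq\tau_n\res q\preceq\upsilon_l\res u$.
\end{itemize}
The following four implications are forced.
\begin{enumerate}[(1)]
\item \emph{If $\rho_k\mathrel S\sigma'_m$, then
  $x_k\cap a^{\sigma'}_m\neq\emptyset$.} Take $(r,p)$ in the generic filter
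  forcing the hypothesis. Then $\ell(\sigma',m,p)$ lies in the intersection.
\item \emph{If $\sigma_m\mathrel S\tau_n$, then $a^\sigma_m\subseteq b_n$.}
  Given $p\in G_\sigma$ and $q\in G_\tau$, some $(p',q')\leq(p,q)$ forces the
  hypothesis. Then $\pi=\sigma_m\res p'$ satisfies
  $c(\pi)\in\ell(\sigma,m,p)$ and $\pi\preceq\tau_n\res q'$.
\item \emph{If $\tau_n\mathrel S\upsilon_l$, then $b_n\subseteq z_l$.} Take
  $(q,u)$ in the generic filter forcing the hypothesis. For $A\in b_n$ there
  are $q'\leq q$ and $\pi$ with $c(\pi)\in A$ and
  $\pi\preceq\tau_n\res q'$. Moreover
  $\tau_n\res q'\preceq\upsilon_l\res u$.
\item \emph{If $x_k\cap z_l\neq\emptyset$, then
  $\rho_k\mathrel S\upsilon_l$.} An element of the intersection provides
  $r\in G_\rho$, $u\in G_\upsilon$, and $\pi,\pi'$ of the same colour, with
  $\rho_k\res r\preceq\pi'$ and
  $\pi\preceq\tau_n\res q\preceq\upsilon_l\res u$ for some $n,q$. By
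  \eqref{eq:narrow} for $S$ we get $\rho_k\res r\preceq\upsilon_l\res u$.
\end{enumerate}
By (1)--(3), the statements $x\bowtie a^{\sigma'}$, $a^\sigma\subseteq^\inj b$
and $b\subseteq^\inj z$ are forced. So $x\bowtie z$ is forced by
Proposition~\ref{prop:core}, and (4) gives $\rho\preceq\upsilon$.
\end{proof}

\begin{corollary}\label{cor:iterates}
No quasi-order obtained from Borel quasi-orders by iterating the jumps
$S\mapsto S^\cf$ and $S\mapsto S^\inj$ and countable products is complete. In
particular $((\pow(\omega),\subseteq)^\inj)^\inj$ is not complete.
\end{corollary}

\begin{proof}
Combine Lemma~\ref{lem:closure}, Theorem~\ref{th:inj} and
Corollary~\ref{cor:notcomplete}.
\end{proof}

\subsection{A jump theorem for narrow quasi-orders}

Let $S^\cf_*$ be $S^\cf$ with the empty sequence adjoined, ordered by the same
formula. The empty sequence is then strictly below all the others. For Borel
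relations, results like the next one go back to H.~Friedman (see \cite{Sta85})
and Rosendal \cite{Ros05}. Our proof adapts to quasi-orders the idea of
counting virtual classes used in \cite{LZ20,URL17}.

\begin{theorem}\label{th:jump}
If $S$ is narrow, then $S^\cf_*\nleq_BS$.
\end{theorem}

\begin{proof}
Suppose $f$ is a Borel reduction. We define names $\sigma_\xi$ for all ordinals
$\xi$. Let $\sigma_0$ be the trivial name for $f(\emptyset)$. For $\xi>0$, let
$P_{\sigma_\xi}$ be the product of $\operatorname{Coll}(\omega,\xi)$ with the
finite support product of the $P_{\sigma_\eta}$ for $\eta<\xi$. Let
$\sigma_\xi$ name $f((\sigma_{e(n)})_{n\in\omega})$, where
$e\colon\omega\to\xi$ is the generic surjection. Since $f$ remains a reduction,
$P_{\sigma_\xi}\times P_{\sigma_\zeta}$ forces
\[
\sigma_\xi\mathrel S\sigma_\zeta\iff
\forall\eta<\xi\ \exists\eta'<\zeta\ (\sigma_\eta\mathrel S\sigma_{\eta'}).
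\]
Here $\sigma_\eta$ is evaluated in the left factor and $\sigma_{\eta'}$ in the
right one, hence by mutually generic filters.

By induction on $\max\{\xi,\zeta\}$, the statement
$\sigma_\xi\mathrel S\sigma_\zeta$ is forced when $\xi\leq\zeta$ (take
$\eta'=\eta$), and its negation is forced when $\xi>\zeta$ (take
$\eta=\zeta$). So the $\sigma_\xi$ are pinned and pairwise inequivalent,
contradicting Lemma~\ref{lem:closure}(4).
\end{proof}

\section{The complexity of isometric embeddability}\label{sec:emb}

The \emph{$r$-sum} of ultrametric spaces with all distances below $r$ is their
disjoint union, with distance $r$ between points of different summands. An
isometric embedding between two $r$-sums sends each summand into a summand, and
different summands into different ones.

\subsection{Well-ordered sets of distances}

\begin{proposition}\label{prop:narrow}
For every $1\leq\alpha<\omega_1$, the quasi-order $\sqsubseteq_\alpha$ is
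narrow.
\end{proposition}

\begin{proof}
We argue by induction. For $\alpha\leq\omega$ use Fact~\ref{fact}(4) and
Lemma~\ref{lem:closure}(1). At successor steps use Fact~\ref{fact}(3),
Theorem~\ref{th:inj} and Lemma~\ref{lem:closure}(2).

Let $\alpha$ be a limit ordinal. For $U\in\U_\alpha$, $x\in U$ and
$0<\beta<\alpha$, put $U(x,\beta)=C^x_{r_\beta}(U)\cup\{x\}$, an element of
$\U_{\beta+1}$. We claim that
\begin{equation}\label{eq:limit}
U\sqsubseteq U'\iff\forall x\in U\ \exists x'\in U'\ \forall\beta\
\bigl(U(x,\beta)\sqsubseteq U'(x',\beta)\bigr).
\end{equation}
The forward implication is clear. Conversely, let $\varphi$ embed $U(x,\beta)$
into $U'(x',\beta)$. If $\varphi(y)=x'$ for some $y\neq x$, then $y$, like $x$,
is at distance $r_\beta$ from all other points of $U(x,\beta)$. Exchanging $x$
and $y$ is then an isometry, and we compose $\varphi$ with it. So we may assume
that $\varphi$ maps $C^x_{r_\beta}(U)$ into $C^{x'}_{r_\beta}(U')$, and
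Fact~\ref{fact}(5) applies.

Listing the points of $U$ in a Borel way, we see from \eqref{eq:limit} that
\[
{\sqsubseteq_\alpha}\leq_B
\Bigl(\prod_{0<\beta<\alpha}{\sqsubseteq_{\beta+1}}\Bigr)^\cf\leq_B
\Bigl(\prod_{0<\beta<\alpha}{\sqsubseteq_{\beta+1}}\Bigr)^\inj .
\]
The last quasi-order is narrow by the induction hypothesis,
Lemma~\ref{lem:closure}(3) and Theorem~\ref{th:inj}.
\end{proof}

\begin{theorem}\label{th:main}
\begin{enumerate}[(1)]
\item ${\sqsubseteq_\alpha}<_B{\sqsubseteq_\beta}$ for all
  $1\leq\alpha<\beta<\omega_1$.
\item For every $D$ the following are equivalent: $D$ is ill-founded;
  $\sqsubseteq_D$ is invariantly universal; $\sqsubseteq_D$ is complete;
  countable graph isomorphism is Borel reducible to $E_{\sqsubseteq_D}$.
\item ${\sqsubseteq_D}\leq_B{\sqsubseteq_{D'}}$ if and only if either $D'$ is
  ill-founded, or both sets are well-ordered and the order type of $D$ is at
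  most that of $D'$. The same holds for $\sqsubseteq^\star_D$ and
  $\sqsubseteq^\star_{D'}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Fact~\ref{fact}(2) it suffices to show that
${\sqsubseteq_{\alpha+1}}\nleq_B{\sqsubseteq_\alpha}$. Send the empty sequence
to the one-point space. Send a sequence $(U_n)_{n\in\omega}$ from $\U_\alpha$
to the $r_\alpha$-sum of infinitely many copies of each $U_n$. This is a Borel
reduction of $(\sqsubseteq_\alpha)^\cf_*$ to $\sqsubseteq_{\alpha+1}$. Now apply
Proposition~\ref{prop:narrow} and Theorem~\ref{th:jump}.

(2) The first condition implies the second by Fact~\ref{fact}(1), and clearly
the second implies the third and the third implies the fourth. If $D$ is
well-ordered, the fourth fails by Proposition~\ref{prop:narrow} and
Corollary~\ref{cor:notcomplete}.

(3) This follows from (1), (2) and Fact~\ref{fact}(1)--(2).
\end{proof}

Together with Corollary~\ref{cor:iterates}, this answers
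Question~\ref{q:complete}.

\subsection{The order types $\omega$ and $\omega+1$}

We answer Question~\ref{q:low} by means of $\subseteq^*$, the relation of
inclusion modulo finite sets on $\pow(\omega)$. This subsection does not use
forcing.

\begin{lemma}\label{lem:modfin}
$(\pow(\omega),\subseteq^*)\leq_B{\sqsubseteq_\omega}$.
\end{lemma}

\begin{proof}
Let $Q_0$ be a point, and let $R_0$ consist of two points at distance $r_1$.
Let $Q_{n+1}$ be the $r_{n+2}$-sum of $R_n$ and infinitely many copies of
$Q_n$. Let $R_{n+1}$ be the $r_{n+2}$-sum of two copies of $R_n$. By induction,
$R_n\not\sqsubseteq Q_n$.

For $x\subseteq\omega$ put $B_0(x)=Q_0$. Let $B_{n+1}(x)$ be the $r_{n+2}$-sum
of $B_n(x)$, infinitely many copies of $Q_n$, and, if $n\in x$, one copy of
$R_n$. By induction, $B_n(x)\sqsubseteq Q_n$. In $U_x=\bigcup_nB_n(x)$, the set
$B_n(x)$ is the closed ball of radius $r_{n+1}$ around the point of $B_0(x)$.

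If $x\setminus n\subseteq y$, then $B_{n+1}(x)\sqsubseteq B_{n+1}(y)$. Such an
embedding extends one level at a time to an embedding of $U_x$ into $U_y$.
Conversely, an embedding of $U_x$ into $U_y$ maps $B_{n+1}(x)$ into
$B_{n+1}(y)$ for all large $n$. If such an $n$ were in $x\setminus y$, then
$R_n$ would embed in a summand of $B_{n+1}(y)$, and hence in $Q_n$. So
$x\subseteq^*y$.
\end{proof}

Let $\Omega=\pre\omega{\pow(\omega)}$, identified with
$\pow(\omega\times\omega)$. Call an index $k$ \emph{free} in $t\in\Omega$ if
there is an injective sequence $k=k_0,k_1,\dots$ with
$t_{k_i}\subseteq t_{k_{i+1}}$ for all $i$, and \emph{bound} otherwise. If
$t_k\subseteq t_l$ and $k$ is bound, then so is $l$. We may therefore speak of
free and bound \emph{values} of $t$. There is no infinite strictly increasing
sequence of bound values. This decomposition and the next lemma are variants of
the analysis in \cite[Section 3.5]{CMMR18}.

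\begin{lemma}\label{lem:bound}
Let $t,u\in\Omega$.
\begin{enumerate}[(1)]
\item Suppose $t\subseteq^\inj u\subseteq^\inj t$, and let $v$ be a bound value
  of $t$. Then every set containing $v$ occurs equally often in $t$ and in
  $u$. In particular $v$ is a bound value of $u$.
\item Let $\mathcal V$ be a set of values which are bound in both $t$ and $u$,
  with the same multiplicities. Suppose that every value of $u$ containing a
  member of $\mathcal V$ is in $\mathcal V$. Then every witness to
  $t\subseteq^\inj u$ maps $\{k\mid t_k\in\mathcal V\}$ onto
  $\{l\mid u_l\in\mathcal V\}$.
\item Suppose $t$ and $u$ have the same bound values with the same
  multiplicities. Then $t\subseteq^\inj u$ if and only if every free value of
  $t$ is contained in a free value of $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $f,g$ witness the two inequalities. Every $k$ with $t_k\supseteq v$ is
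bound, so it is periodic under the injection $g\circ f$. All values along the
resulting cycle, in $t$ and in $u$, are equal. If $u_l\supseteq v$, this
applies to $k=g(l)$, and $l$ lies on the cycle because $g$ is injective. Hence
both $f$ and $g$ preserve values on the indices whose values contain $v$.

(2) The witness maps the first set into the second. Identify the two sets by a
value-preserving bijection. The forward orbit of an index outside the range
would show that this index is free.

(3) The forward implication follows from (2). Conversely, match the bound
indices preserving values. Every free value of $u$ is contained in $u_l$ for
infinitely many free $l$, so the free indices of $t$ can be matched one at a
time.
\end{proof}

\begin{lemma}\label{lem:generic}
Let $F$ be a Borel reduction of $(\subseteq^*)^\inj$ to $\subseteq^\inj$. Then
$(\subseteq^*)^\inj$ is Borel on some dense $G_\delta$ subset of $\Omega$.
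\end{lemma}

\begin{proof}
Write $F(x)=(t_k(x))_{k\in\omega}$. Let $T$ be the countable set of those
$v\subseteq\omega$ such that $t_k^{-1}(v)$ is non-meager for some $k$. Call a
value $v$ of $F(x)$ \emph{settled} if it is bound and all values of $F(x)$
containing it, including $v$ itself, belong to $T$. Let $M_k$ be the set of $x$
such that $t_k(x)$ is maximal among the unsettled bound values of $F(x)$. For
$x\in M_k$ all strictly larger values are settled, so $t_k(x)\notin T$.

Being bound is a coanalytic property, so all the sets considered here have the
Baire property. By Lemma~\ref{lem:bound}(1), the settled values of $F(x)$ and
their multiplicities are unaffected by finite changes of
$x\subseteq\omega\times\omega$. Since $T$ is countable, the topological
zero-one law \cite[Theorem 8.46]{Kec95} shows that they are constant on a
comeager set. Let $\mathcal V$ be this constant set of values. Shrink the
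comeager set to a dense $G_\delta$ set $\mathcal C$, closed under finite
changes, on which $F$ is continuous and the sets $M_k$ and
$t_l^{-1}(\mathcal V)$ are relatively clopen.

We claim that for $x\in\mathcal C$ every bound value of $F(x)$ is settled.
Otherwise some $M_k$ meets $\mathcal C$. Let $\Delta$ be the compact space
$\{(x,y)\mid x\subseteq y\subseteq\omega\times\omega\}$. Its two projections to
$\Omega$ are open, so $\Delta'=\Delta\cap\mathcal C^2$ is a dense $G_\delta$ in
$\Delta$. If $(x,y)\in\Delta'$ and $x\in M_k$, then $F(x)\subseteq^\inj F(y)$,
and Lemma~\ref{lem:bound}(2) gives $l$ with
\begin{equation}\label{eq:baire}
t_k(x)\subseteq t_l(y)\notin\mathcal V .
\end{equation}
For fixed $l$ this condition is closed in $\Delta'$. By the Baire category
theorem there are $l$ and finite sets
$p\subseteq q\subseteq Z\subseteq\omega\times\omega$ with the following
property. Writing $[p]=\{x\in\mathcal C\mid x\cap Z=p\}$, we have
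$[p]\subseteq M_k$, and \eqref{eq:baire} holds whenever $x\in[p]$, $y\in[q]$
and $x\subseteq y$.

Let $x,x'\in[p]$ have finite symmetric difference, and put
$y=x\cup x'\cup q\in[q]$. By \eqref{eq:baire} and Lemma~\ref{lem:bound}(1),
$t_l(y)$ is an unsettled bound value of $F(x)$ containing $t_k(x)$. By
maximality $t_k(x)=t_l(y)$, and likewise $t_k(x')=t_l(y)$. So $t_k$ is constant
on a dense subset of $[p]$, and by continuity on all of $[p]$. Its value there
belongs to $T$, contradicting $[p]\subseteq M_k$. This proves the claim.

By the claim and Lemma~\ref{lem:bound}(3), for $x,y\in\mathcal C$ the relation
$F(x)\subseteq^\inj F(y)$ is equivalent to the Borel condition
\[
\forall k\,\bigl(t_k(x)\notin\mathcal V\Rightarrow
\exists l\,(t_k(x)\subseteq t_l(y)\notin\mathcal V)\bigr).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:nonborel}
$(\subseteq^*)^\inj$ is not Borel on any dense $G_\delta$ set
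$\mathcal C\subseteq\Omega$.
\end{lemma}

\begin{proof}
Write $\mathcal C=\bigcap_kO_k$ with $O_k$ dense open and decreasing.
Recursively choose $0=n_0<n_1<\dots$ and $w\subseteq\omega\times\omega$ so that
every set agreeing with $w$ on
$J_k=(n_{k+1}\times n_{k+1})\setminus(n_k\times n_k)$ lies in $O_k$. Let
$e\colon\omega\to\omega$ take every value infinitely often. For a bipartite
graph $\Gamma\subseteq\omega\times\omega$ define $x,y^\Gamma\in\Omega$ as
follows.
\begin{itemize}
\item On $J_{3i}$, $x$ agrees with $w$ and $y^\Gamma$ contains every pair.
\item On $J_{3i+1}$, $x$ is empty and $y^\Gamma$ agrees with $w$.
\item On $J_{3i+2}$, $(m,n)\in x$ if and only if $m=e(i)$, and
  $(m,n)\in y^\Gamma$ if and only if $(e(i),m)\in\Gamma$.
\end{itemize}
Then $x,y^\Gamma\in\mathcal C$, and $\Gamma\mapsto y^\Gamma$ is continuous.
Given $m$ and $m'$, for all large $n$ the pairs $(m,n)$ and $(m',n)$ lie in the
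same $J_k$. It follows that $x_m\subseteq^*y^\Gamma_{m'}$ if and only if
$(m,m')\in\Gamma$. So $x\mathrel{(\subseteq^*)^\inj}y^\Gamma$ if and only if
$\Gamma$ has a matching of its left side. The set of such $\Gamma$ is not
Borel, as otherwise $\subseteq^\inj$ would be Borel, against
Fact~\ref{fact}(6).
\end{proof}

\begin{theorem}\label{th:low}
$(\pow(\omega),\subseteq)<_B{\sqsubseteq_\omega}$ and
$(\pow(\omega),\subseteq)^\inj<_B{\sqsubseteq_{\omega+1}}$.
\end{theorem}

\begin{proof}
The reductions exist by Fact~\ref{fact}(3)--(4). By Lemma~\ref{lem:modfin} and
Fact~\ref{fact}(3) we have $(\subseteq^*)^\inj\leq_B{\sqsubseteq_{\omega+1}}$.
By Lemmas~\ref{lem:generic} and~\ref{lem:nonborel} we have
$(\subseteq^*)^\inj\nleq_B{\subseteq^\inj}$. So the second inequality is
strict. The first is then strict too, by monotonicity of $S\mapsto S^\inj$.
\end{proof}

\section{Open problems}

Theorem~\ref{th:main} compares all the quasi-orders $\sqsubseteq_D$ with one
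another, but it leaves two finer points open. First, the proof of
Theorem~\ref{th:jump} uses the ordering and not only the induced equivalence
relation.

\begin{question}
Is $E_{\sqsubseteq_\alpha}<_BE_{\sqsubseteq_{\alpha+1}}$ for every infinite
$\alpha<\omega_1$?
\end{question}

Second, by \cite[Corollary 6.10]{CMMR18} and \cite{Ros05}, each Borel
quasi-order reduces to some $\sqsubseteq_\alpha$. The number of colours
produced by Theorem~\ref{th:inj} exceeds $\beth_{\omega_1}$, so our bound is
too weak to show that $\alpha$ has to vary.

\begin{question}
Is there a single $\alpha<\omega_1$ such that every Borel quasi-order is Borel
reducible to $\sqsubseteq_\alpha$? How many virtual classes does
$E_{\sqsubseteq_\alpha}$ have?
\end{question}

\end{document}
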